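\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Prb}{\boldsymbol{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Reg}{\mathrm{Reg}}
\allowdisplaybreaks

\begin{document}
\title{Online Control of Unknown Markov Decision Processes with Adversarial Costs:
Square-Root Regret without Mixing and Beyond Linear Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Control of a Markov decision process along a single trajectory is studied when the
transition kernel is unknown and the costs form an arbitrary sequence, each revealed
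after it is incurred. Expected regret of order $\sqrt{T\log T}$ against the best
stationary policy is established without assuming that policies mix. Earlier
square-root bounds for changing costs required a known kernel, resets, or mixing. For a
communicating model with $S$ states, $A$ actions, diameter $D$ and a waiting action in
each state, the bound is $O(DS\sqrt{AT\log(SAT)})$, the order of the classical bound for
fixed costs. The same method gives regret $O(\sqrt T\log T)$ for unknown stable linear
systems with arbitrary Lipschitz costs, against the best steady state of all stationary
policies, linear or not. The proof applies a Wasserstein simulation argument from
zero-delay coding to a mixture of models whose weights are chosen online. The learner is
explicit but not computationally efficient.
\end{abstract}

\begin{IEEEkeywords}
Markov Decision Processes, Online Learning, Adaptive Control, Coupling
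\end{IEEEkeywords}

\section{Introduction}

A controller that runs for a long time may know neither its dynamics nor its future
objectives, and it usually cannot be restarted. In this paper we ask how much is lost
when these three difficulties occur together.

Let $\cX$ and $\cU$ be finite state and action sets, with $S=|\cX|$ and $A=|\cU|$. The
process starts at a given state $X_1=x_1$. At time $t$ the learner observes $X_t$,
chooses $U_t\in\cU$, possibly at random, and pays $c_t(X_t,U_t)$. The whole function
$c_t:\cX\times\cU\to[0,1]$ is then revealed, and the next state is drawn according to
\[
X_{t+1}\sim P(\,\cdot\,|X_t,U_t).
\]
The kernel $P$ is unknown. The sequence $c_1,\dots,c_T$ is arbitrary. It is fixed in
advance, and may depend on $P$ and on the learner's algorithm.

The goal is to keep the regret
\begin{equation}\label{regret}
\Reg_T\coloneqq \E\Big[\sum_{t=1}^T c_t(X_t,U_t)\Big]
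-\inf_{\pi}\E^{\pi}\Big[\sum_{t=1}^T c_t(X_t,U_t)\Big]
\end{equation}
small. The infimum is over all stationary randomized policies $\pi$, started from $x_1$
under the true kernel. With one state and two actions this is prediction with expert
advice, so no bound can be of smaller order than $\sqrt T$ \cite{CBL}.

\subsection{Literature review and contributions}

For a known kernel there are two basic results. Call $P$ \emph{uniformly mixing} if the
transition matrices of all stationary policies contract total variation distance by a
common factor less than one. Say that $P$ has \emph{diameter} at most $D$ if every state
can be reached from every other in expected time at most $D$ by some stationary policy,
and call $P$ \emph{communicating} if its diameter is finite. A \emph{waiting action} at
$x$ is an action $u$ with $P(x|x,u)=1$.

\begin{theorem}\cite{EKM}\label{thmEKM}
If $P$ is known and uniformly mixing, then regret $O(\sqrt T)$ is achievable.
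\end{theorem}

\begin{theorem}\cite{CT}\label{thmCT}
If $P$ is known and communicating, and some state has a waiting action, then regret
$O(\sqrt T)$ is achievable against deterministic stationary policies.
\end{theorem}

Other algorithms for known kernels appear in \cite{YMS,DGS}. When only the incurred cost
is observed, the communicating case is studied in \cite{DLC}, and the regret is then at
least of order $T^{2/3}$ up to logarithms \cite{DDKP}.

For an unknown kernel, square-root regret is known in two settings. If the costs do not
change, the algorithm UCRL2 has regret $\tilde O(DS\sqrt{AT})$ \cite{JOA}. (The symbol
$\tilde O$ hides logarithmic factors.) If the costs change but the process is reset after
each episode, such bounds are given in \cite{NGS,RM,Jin}, and for shortest path problems
in \cite{CL}. To our knowledge it has remained open whether Theorem~\ref{thmCT} holds for
an unknown kernel.

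The following informal calculation, which is not used in the proofs, shows the obstacle.
Against changing costs, a learner must control the law of its state at each time.
Suppose that a policy moves between two regions with probabilities of order $p$. Then
$T$ samples determine its stationary law only to within $(pT)^{-1/2}$, while overriding
these moves costs order $p$ per step. At $p=T^{-1/3}$ either error adds up to $T^{2/3}$.

A related gap exists for linear systems. With changing convex costs, the regret is
$\tilde O(\sqrt T)$ for a known system \cite{ABHKS} and $\tilde O(T^{2/3})$ for an
unknown system with adversarial noise \cite{HKS}. For an unknown system with stochastic
noise it is $\tilde O(\sqrt T)$ \cite{CCK}. These works compare the learner with linear
controllers, which are in general suboptimal for nonquadratic costs. Nonlinear benchmarks
are treated in \cite{KKLOS} for episodes and in \cite{NeoRL} for a fixed cost.

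\medskip
\noindent\textit{Contributions:}

Theorem~\ref{thmMain} gives regret $O(\sqrt{T\log T})$ for an unknown kernel, under one
condition that contains the model classes of both Theorem~\ref{thmEKM} and
Theorem~\ref{thmCT}. Theorem~\ref{thmLin} gives regret $O(\sqrt T\log T)$ for unknown
stable linear systems, with nonconvex costs and a benchmark that includes nonlinear
policies. The learner gets around the obstacle above by never estimating the law of its
state under the true model. It controls that law only under a mixture of models, and
moves the mixture toward the models under which it has done worst.

Our work is related to the closest earlier papers as follows.
\begin{itemize}
\item The key step comes from Ghomi, Linder and Y\"uksel \cite[Lemma~5]{GLY}, who relate
their argument to that of Borkar \cite{Borkar}. In \cite{GLY}, an encoder facing one
initial law simulates a source with another initial law, through an optimal Wasserstein
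coupling, and runs the code designed for the simulated source. Stability makes the total
loss bounded independently of the horizon. In Lemma~\ref{lemTrack} we apply this idea to
two posterior mixtures, and let the simulated copy carry its own model.

\item Catching up with a simulated process is also used in \cite{CT} and, for restless
bandits, in \cite{HXCW}. In both the kernel is known, so the simulation has exactly the
intended law. That is not available here.

\item Drawing a model from a posterior is the idea of \cite{ORV}. Choosing priors in order
to obtain worst-case guarantees appears in \cite{FS,XZ}. Our confidence sets follow
\cite{JOA,APS}, and entropic regularization of occupation measures follows \cite{ZN,DGS}.

\item Compared with \cite{CCK}, Theorem~\ref{thmLin} removes convexity and the linear
benchmark. On the other hand, it assumes a known smooth noise law and bounded inputs, and
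the algorithm of \cite{CCK} is efficient while ours is not.
\end{itemize}

Section~II introduces the condition on the kernel. Section~III states the main results,
solves a problem with finitely many hypotheses, and derives the main results from it.
Standard facts are collected in Appendix~A, and the proofs for Section~II are in
Appendix~B.

\section{Preliminaries and Supporting Results}

Logarithms are natural. We write $\cL(Y)$ for the law of $Y$,
$\langle f,\mu\rangle=\int f\,d\mu$, and $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$.

Let $\mathsf d$ be a metric on $\cX$ with values in $[0,1]$. The default is the discrete
metric $1_{\{x\ne x'\}}$. On $\cX\times\cU$ we use the metric
$\max\{\mathsf d(x,x'),1_{\{u\ne u'\}}\}$. On either space, for a signed measure
$\varsigma$ of total mass zero, put
\[
\|\varsigma\|_*\coloneqq\sup\{\langle f,\varsigma\rangle: f\text{ is $1$-Lipschitz}\}.
\]
By Kantorovich duality, $\rho(\mu,\nu)\coloneqq\|\mu-\nu\|_*$ is the order-1 Wasserstein
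distance. It is jointly convex, and $\rho\le\TV\le1$, with $\rho=\TV$ for the discrete
metric. A cost with values in $[0,1]$ that is $1$-Lipschitz in $x$ is $1$-Lipschitz on
$\cX\times\cU$.

An \emph{$H$-step policy} chooses $U_1,\dots,U_H$ causally, possibly with private
randomness. It is \emph{Markov} if $U_i$ is drawn from a law that depends only on $i$ and
$X_i$.

\begin{definition}\label{defSim}
Let $H\ge1$ be an integer, $\alpha\in(0,1]$ and $\epsilon\ge0$. A kernel $P$ is
\emph{$(H,\alpha,\epsilon)$-simulable} if for all states $x,\tilde x$ and every Markov
$H$-step policy $\sigma$ there is an $H$-step policy $\sigma'$ with the following
property. The process $(X_i,U_i)$ started at $x$ under $\sigma'$ and the process
$(\tilde X_i,\tilde U_i)$ started at $\tilde x$ under $\sigma$ satisfy
\begin{align}
\rho\big(\cL(X_i,U_i),\cL(\tilde X_i,\tilde U_i)\big)
&\le \mathsf d(x,\tilde x)+\epsilon,\qquad i=1,\dots,H,\label{sim1}\\
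\rho\big(\cL(X_{H+1}),\cL(\tilde X_{H+1})\big)
&\le(1-\alpha)\mathsf d(x,\tilde x)+\epsilon.\label{sim2}
\end{align}
For the discrete metric and $\epsilon=0$ we say \emph{$(H,\alpha)$-simulable}.
Throughout, $\Gamma\coloneqq H/\alpha$.
\end{definition}

The definition asks that one process can catch up with another if it tries to. It does
not ask that any given policy forgets its initial state.

\begin{lemma}\label{lemEx}
A kernel $P$ is $(H,\alpha)$-simulable in each of the following cases, where $D$ is a
positive integer.
\begin{itemize}
\item[(i)] $H=1$ and $\TV(P(\cdot|x,u),P(\cdot|\tilde x,u))\le1-\alpha$ for all
$x,\tilde x,u$. This includes all uniformly mixing kernels.
\item[(ii)] For all $x,y$, some $H$-step policy started at $x$ gives
$\Prb(X_{H+1}=y)\ge\alpha$.
\item[(iii)] The diameter is at most $D$, every state has a waiting action, $H=2D$ and
$\alpha=1/2$.
\item[(iv)] The diameter is at most $D$, some state has a waiting action, $H=4D$ and
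$\alpha=1/(8D+4)$.
\item[(v)] The chain of the uniformly random policy is irreducible and aperiodic, $H=S^2$,
and $\alpha$ is small enough.
\end{itemize}
\end{lemma}

A bound on the diameter alone cannot replace Definition~\ref{defSim}, even for a known
kernel.

\begin{lemma}\label{lemNeg}
For every $T$ divisible by $10$ there is a kernel with two states, two actions and
diameter one, on which every learner has $\Reg_T\ge T/200$ for some cost sequence.
\end{lemma}

We will also need a comparison of trajectories in which the error is measured along the
first process only.

\begin{lemma}\label{lemKer}
Let two processes start at the same state and use the same policy for $k$ steps. Suppose
that the second has kernel $P'$. Suppose that in the first, the conditional law of
$X_{i+1}$ given the past is within total variation distance $\delta(X_i,U_i)$ of
$P'(\cdot|X_i,U_i)$. Then the laws of the two trajectories are within total variation
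distance
\[
2\E\Big[\min\Big\{1,\sum_{i=1}^k\delta(X_i,U_i)\Big\}\Big],
\]
where the expectation refers to the first process.
\end{lemma}

\section{Regret of Unknown Systems under Adversarial Costs}

Our main result is the following. Here and below $T\ge2$, and $C$ denotes an absolute
constant.

\begin{theorem}\label{thmMain}
Given $\cX,\cU,H,\alpha$ and $T$, there is a learner such that, for every
$(H,\alpha)$-simulable kernel and every sequence of costs with values in $[0,1]$,
\[
\Reg_T\le C\,\Gamma S\sqrt{AT\log(SAT)}.
\]
\end{theorem}

\begin{remark}
In case (iii) of Lemma~\ref{lemEx} we have $\Gamma=4D$, so the bound has the order of the
UCRL2 bound for fixed costs. In the setting of Theorem~\ref{thmCT} we have
$\Gamma=O(D^2)$. If $H$ and $\alpha$ are not known, take $H=S^2$ and
$\alpha=1/\log(2T)$. This gives regret $\tilde O(\sqrt T)$ for each fixed kernel as in
case (v), once $T$ is large enough.
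\end{remark}

Our second result concerns the following systems. Norms are Euclidean norms and the
associated operator norms.

\begin{assumption}\label{assLin}
The state in $\mathbb R^d$ satisfies $X_1=0$ and
\[
X_{t+1}=FX_t+GU_t+W_t,
\]
where $U_t$ lies in a known compact subset $\cU$ of the unit ball of $\mathbb R^m$. For
known constants $\gamma\in[0,1)$ and $L$:
\begin{itemize}
\item[(i)] The matrices $F,G$ are unknown, with $\|F\|\le\gamma$ and
$\|G\|\le(1-\gamma)/4$.
\item[(ii)] The $W_t$ are i.i.d.\ with a known law, zero mean, and
$\|W_t\|\le(1-\gamma)/4$.
\item[(iii)] $\TV(\cL(W_t),\cL(W_t+v))\le L\|v\|$ for all $v\in\mathbb R^d$.
\item[(iv)] With $\mathbb B=\{x:\|x\|\le1/2\}$, the costs
$c_t:\mathbb B\times\cU\to[0,1]$ satisfy
$|c_t(x,u)-c_t(x',u')|\le\|x-x'\|+\|u-u'\|$.
\end{itemize}
\end{assumption}

The numerical bounds are normalizations, obtained by rescaling the state and the costs.
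They keep the state in $\mathbb B$. Part (iii) holds for every compactly supported
Lipschitz density.

Let $\mathcal I$ be the set of laws $\nu$ on $\mathbb B\times\cU$ such that $FX+GU+W$ has
the law of $X$ when $(X,U)\sim\nu$ and the noise $W$ is independent of $(X,U)$. Thus
$\mathcal I$ consists of the steady states of all stationary randomized policies.

\begin{theorem}\label{thmLin}
Under Assumption~\ref{assLin} there is a learner such that, for all $F,G$ and all cost
sequences,
\[
\E\Big[\sum_{t=1}^Tc_t(X_t,U_t)\Big]-\inf_{\nu\in\mathcal I}\sum_{t=1}^T\langle c_t,\nu\rangle
\le \frac{C(1+L)(d+m)^{3/2}}{1-\gamma}\sqrt T\log T.
\]
\end{theorem}

If the state--action law of a policy approaches a steady state geometrically in
Wasserstein distance, then its expected total cost is at least the benchmark above minus
a constant. This covers every stabilizing linear controller whose inputs stay in $\cU$.

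Both theorems follow from a result for finitely many candidate models, which we prove
first.

\subsection{The Finite Hypothesis Problem}

In this subsection $\cX$ and $\cU$ are finite, $\mathsf d$ is any metric as in
Section~II, and the costs take values in $[0,1]$ and are $1$-Lipschitz in $x$. Let
$\Theta$ be a set of at most $N$ hypotheses, $N\ge2$. Each $\theta\in\Theta$ has an
$(H,\alpha,\epsilon)$-simulable kernel $P_\theta$, and different hypotheses may share a
kernel. We write $\Prb_\theta$ and $\E_\theta$ when the learner is run with kernel
$P_\theta$.

Let $T=JH$. We divide time into $J$ \emph{frames} of $H$ steps. Frame $j$ starts at time
$t_j=(j-1)H+1$. We group the frames into $n=\lceil T/\tau\rceil$ \emph{blocks} of $\tau$
steps, where $\tau$ is a multiple of $H$ and the last block may be shorter. Let
$\mathsf h_j$ be the history of states and actions up to and including the first state of
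the block that contains frame $j$. Thus $\mathsf h_j$ does not change within a block.

Each hypothesis comes with a reference behavior that the learner should match if that
hypothesis is true. Given a law $\xi$ on $\cX$ and a Markov $H$-step policy $\sigma$,
consider the process with initial law $\xi$, policy $\sigma$ and kernel $P_\theta$. We
call its state--action laws at steps $1,\dots,H$, together with the law of its state at
step $H+1$, the \emph{flow} of $(\theta,\xi,\sigma)$.

\begin{condition}\label{condRef}
For each $\theta$ and $j$, a law $\xi_j^\theta$ and a Markov $H$-step policy
$\sigma_j^\theta$ are given as functions of the costs before frame $j$. The flow
$(\nu_{j,1}^\theta,\dots,\nu_{j,H}^\theta,\xi_j^{\theta,+})$ of
$(\theta,\xi_j^\theta,\sigma_j^\theta)$ satisfies
$\rho(\xi_j^{\theta,+},\xi_{j+1}^\theta)\le\zeta$ for $j<J$.
\end{condition}

The reference cost in frame $j$ is
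\[
R_j(\theta)\coloneqq\sum_{i=1}^H\langle c_{t_j+i-1},\nu_{j,i}^\theta\rangle\in[0,H].
\]

\begin{condition}\label{condConf}
To each history $h$ ending at the start of a block are assigned a set
$\Theta(h)\subset\Theta$ and a function $\delta_h:\cX\times\cU\to[0,1]$ such that:
\begin{itemize}
\item[(i)] $\TV(P_\theta(\cdot|x,u),P_{\theta'}(\cdot|x,u))\le\delta_h(x,u)$ for all
$\theta,\theta'\in\Theta(h)$ and all $x,u$.
\item[(ii)] $\Prb_\theta(\theta\notin\Theta(\mathsf h_j))\le1/T$ for every $\theta$, every
$j$ and every learner.
\item[(iii)] On every trajectory,
$\sum_{j=1}^J\sum_{t=t_j}^{t_j+H-1}\delta_{\mathsf h_j}(X_t,U_t)\le\Delta$.
\end{itemize}
\end{condition}

\begin{theorem}\label{thmRed}
Under Conditions~\ref{condRef} and \ref{condConf} there is a learner such that, for every
$\theta\in\Theta$ and every cost sequence,
\begin{equation}\label{red}
\E_\theta\Big[\sum_{t=1}^Tc_t(X_t,U_t)\Big]-\sum_{j=1}^JR_j(\theta)
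\le\Gamma\Big(4\Delta+6\sqrt{J\log N}+n+J(2\epsilon+\zeta)\Big)+1.
\end{equation}
\end{theorem}

The proof rests on the following simulation lemma for a single frame.

\begin{lemma}\label{lemTrack}
Let $p$ be a law on $\Theta$. Suppose that any two kernels in its support are within
total variation distance $\delta(x,u)$ at each $(x,u)$. For each $\theta$ in the support,
let $\mu^\theta$ and $\xi^\theta$ be laws on $\cX$, let $\sigma^\theta$ be a Markov
$H$-step policy, and let $(\nu^\theta_1,\dots,\nu^\theta_H,\xi^{\theta,+})$ be the flow of
$(\theta,\xi^\theta,\sigma^\theta)$. Put
\[
\mu=\sum_\theta p(\theta)\mu^\theta,\qquad \xi=\sum_\theta p(\theta)\xi^\theta,\qquad
e=\rho(\mu,\xi).
\]
Then there is an $H$-step policy, which does not observe $\theta$, with the following
property. If $\theta\sim p$, $X_1\sim\mu^\theta$ and the kernel is $P_\theta$, then
\begin{align}
\rho\Big(\cL(X_i,U_i),\sum_\theta p(\theta)\nu_i^\theta\Big)&\le e+\epsilon+2b,
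\qquad i=1,\dots,H,\label{tr1}\\
\rho\Big(\cL(X_{H+1}),\sum_\theta p(\theta)\xi^{\theta,+}\Big)&\le(1-\alpha)e+\epsilon+2b,
\label{tr2}
\end{align}
where $b=\E[\min\{1,\sum_{i=1}^H\delta(X_i,U_i)\}]$. Here the laws and the expectation
include the average over $\theta$.
\end{lemma}

\begin{proof}
Fix a coupling of $\mu$ and $\xi$ with expected distance $e$. The policy has three steps.
\begin{enumerate}
\item Draw $\tilde X$ from the conditional law of this coupling given $X_1$. (If
$\mu(X_1)=0$, draw it from $\xi$.)
\item Draw $\tilde\theta$ with probability
$p(\tilde\theta)\xi^{\tilde\theta}(\tilde X)/\xi(\tilde X)$.
\item Use the policy $\sigma'$ that Definition~\ref{defSim} provides for the kernel
$P_{\tilde\theta}$, the states $X_1,\tilde X$ and the policy $\sigma^{\tilde\theta}$.
\end{enumerate}
Since $X_1\sim\mu$, we have $\E[\mathsf d(X_1,\tilde X)]=e$, and the pair
$(\tilde\theta,\tilde X)$ has law $p(\theta')\xi^{\theta'}(x')$.

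Consider a fictitious process with the same $X_1$ and $\sigma'$, but with kernel
$P_{\tilde\theta}$. Conditionally on $(X_1,\tilde X,\tilde\theta)$, it satisfies
\eqref{sim1} and \eqref{sim2} relative to the process that starts at $\tilde X$ and uses
$\sigma^{\tilde\theta}$ and $P_{\tilde\theta}$. After averaging, the latter process has
the laws $\sum_\theta p(\theta)\nu_i^\theta$ and $\sum_\theta p(\theta)\xi^{\theta,+}$. By
convexity of $\rho$, the fictitious process satisfies \eqref{tr1} and \eqref{tr2} without
the terms $2b$.

Now condition on $(\theta,X_1,\tilde X,\tilde\theta)$. Both $\theta$ and $\tilde\theta$ are
in the support of $p$, so Lemma~\ref{lemKer} applies with the true process as the first
one. After averaging, the true and fictitious trajectories are within total variation
distance $2b$. Since $\rho\le\TV$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRed}]
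We first define the learner. It keeps a prior $w_j$ on $\Theta$, with $w_1$ uniform. The
prior is a function of the past costs only, and does not depend on the observed
trajectory.

Suppose that $w_j$ and the decision rules of the frames before $j$ have been defined, for
all histories, as functions of the costs before frame $j$. They determine the law of the
trajectory up to $X_{t_j}$ under every hypothesis. The learner can therefore compute
\[
r_j(\theta,h)\coloneqq w_j(\theta)\Prb_\theta(\mathsf h_j=h)1_{\{\theta\in\Theta(h)\}},
\qquad r_j(h)\coloneqq\sum_\theta r_j(\theta,h),
\]
and, whenever $r_j(\theta,h)>0$, the law
\[
\mu_j^{\theta,h}\coloneqq\Prb_\theta(X_{t_j}\in\cdot\,|\,\mathsf h_j=h).
\]
Note that $\sum_hr_j(h)\le1$.

If $\mathsf h_j=h$ and $r_j(h)=0$, the learner plays a fixed action throughout frame $j$.
Otherwise it uses the policy of Lemma~\ref{lemTrack}, with fresh randomness, for
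\[
p(\theta)=\frac{r_j(\theta,h)}{r_j(h)},\quad\delta=\delta_h,\quad
\mu^\theta=\mu_j^{\theta,h},\quad\xi^\theta=\xi_j^\theta,\quad\sigma^\theta=\sigma_j^\theta .
\]
The lemma applies by Condition~\ref{condConf}(i). Denote the resulting values of $e$ and
$b$ by $e_j(h)$ and $b_j(h)$.

Let $K_j$ be the cost incurred in frame $j$, and let
\[
Y_j\coloneqq\min\Big\{1,\sum_{t=t_j}^{t_j+H-1}\delta_{\mathsf h_j}(X_t,U_t)\Big\}.
\]
Once the costs of frame $j$ are revealed, the learner computes, for every $\theta$,
\begin{equation}\label{gain}
g_j(\theta)\coloneqq\E_\theta\Big[1_{\{\theta\in\Theta(\mathsf h_j)\}}
\big(K_j-R_j(\theta)-4\Gamma Y_j\big)\Big].
\end{equation}
It then sets
\[
w_{j+1}(\theta)\propto w_j(\theta)e^{\eta g_j(\theta)},\qquad
\eta=\frac1\Gamma\sqrt{\frac{\log N}{8J}}.
\]
This completes the recursion.

Now fix a cost sequence. All of $w_j,r_j,g_j$ are then deterministic. Since $H\le\Gamma$,
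the function $g_j$ takes values in the interval $[-5\Gamma,\Gamma]$. Lemma~\ref{lemEW} in
Appendix~A gives
\begin{align}
\|w_{j+1}-w_j\|_1&\le3\eta\Gamma,\label{drift}\\
\sum_{j=1}^Jg_j(\theta)&\le\sum_{j=1}^J\langle g_j,w_j\rangle+\frac{\log N}\eta
+\frac92\eta J\Gamma^2\qquad\text{for all }\theta.\label{hedge}
\end{align}

To bound the sum on the right, define
\begin{align*}
E_j&\coloneqq\sum_hr_j(h)e_j(h)
=\sum_h\Big\|\sum_\theta r_j(\theta,h)\big(\mu_j^{\theta,h}-\xi_j^\theta\big)\Big\|_*,\\
B_j&\coloneqq\sum_hr_j(h)b_j(h)
=\sum_\theta w_j(\theta)\E_\theta\big[1_{\{\theta\in\Theta(\mathsf h_j)\}}Y_j\big],
\end{align*}
where terms of zero weight are omitted. Given $\mathsf h_j=h$, the process in frame $j$,
averaged over $\theta\sim p$, is exactly the process of Lemma~\ref{lemTrack}. We apply
\eqref{tr1} to each of the $H$ costs in the frame, multiply by $r_j(h)$ and sum over $h$.
This yields
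\begin{equation}\label{onestep}
\langle g_j,w_j\rangle\le H(E_j+\epsilon+2B_j)-4\Gamma B_j .
\end{equation}

Next suppose that frames $j$ and $j+1$ lie in the same block, so that
$\mathsf h_{j+1}=\mathsf h_j$. By \eqref{tr2},
\[
\sum_h\Big\|\sum_\theta r_j(\theta,h)\big(\mu_{j+1}^{\theta,h}-\xi_j^{\theta,+}\big)\Big\|_*
\le(1-\alpha)E_j+\epsilon+2B_j .
\]
Replacing $\xi_j^{\theta,+}$ by $\xi_{j+1}^\theta$ increases the left side by at most
$\zeta$, by Condition~\ref{condRef}. Two laws are at distance at most one, so replacing
$r_j$ by $r_{j+1}$ then increases it by at most
\[
\sum_{h,\theta}|w_{j+1}(\theta)-w_j(\theta)|\,\Prb_\theta(\mathsf h_j=h)
=\|w_{j+1}-w_j\|_1 .
\]
After these two replacements the left side is $E_{j+1}$. With \eqref{drift} we obtain
\begin{equation}\label{rec}
E_{j+1}\le(1-\alpha)E_j+\epsilon+\zeta+2B_j+3\eta\Gamma .
\end{equation}
In the first frame of a block, $E_j\le1$. Iterating \eqref{rec} in each of the $n$ blocks
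and summing the geometric series gives
\[
H\sum_{j=1}^JE_j\le\Gamma\Big(n+J(\epsilon+\zeta+3\eta\Gamma)+2\sum_{j=1}^JB_j\Big).
\]
We substitute this into \eqref{onestep}. The coefficient of $\sum_jB_j$ becomes
$2\Gamma+2H-4\Gamma\le0$, and so
\[
\sum_{j=1}^J\langle g_j,w_j\rangle\le\Gamma\big(n+J(2\epsilon+\zeta)\big)+3\eta J\Gamma^2 .
\]
By \eqref{hedge} and the choice of $\eta$, every $\theta$ satisfies
\begin{equation}\label{upper}
\sum_{j=1}^Jg_j(\theta)\le\Gamma\big(n+J(2\epsilon+\zeta)\big)+6\Gamma\sqrt{J\log N}.
\end{equation}

Finally, $K_j-R_j(\theta)\le H$. Hence parts (ii) and (iii) of Condition~\ref{condConf}
give
\[
\sum_{j=1}^Jg_j(\theta)\ge\E_\theta\Big[\sum_{j=1}^JK_j\Big]-\sum_{j=1}^JR_j(\theta)
-\frac{JH}T-4\Gamma\Delta .
\]
Together with \eqref{upper}, this is \eqref{red}.
\end{proof}

\begin{remark}
The term $-4\Gamma Y_j$ in \eqref{gain} is what pays for exploration. The simulation
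error $B_j$ is incurred under the mixture. Subtracting it inside the update transfers it
to the true model, under which Condition~\ref{condConf}(iii) bounds its sum.
\end{remark}

\subsection{Proof of Theorem~\ref{thmMain}}

\begin{proof}
We may assume $T\ge\Gamma^2S^2A$, since otherwise the claim follows from $\Reg_T\le T$.
We may also assume that $H$ divides $T$, since appending fewer than $H$ zero costs at most
doubles $T$.

\emph{Hypotheses and references.} Divide the range $[0,1]$ of each entry of a kernel into
$ST^2$ equal intervals. From each resulting cell that contains an $(H,\alpha)$-simulable
kernel, select one such kernel. Every $(H,\alpha)$-simulable kernel is then within
$\ell_1$ distance $T^{-2}$, row by row, of a selected one. In the same way, select at most
$(AT^2)^{SA}$ stationary policies that approximate every stationary policy to within
$T^{-2}$ at each state.

Let $\Theta$ be the set of pairs $\theta=(P',\pi')$ of a selected kernel and a selected
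policy, with $P_\theta=P'$. We can take
\[
\log N=O\big(S^2A\log(SAT)\big).
\]
Let $\xi_j^\theta$ be the law of $X_{t_j}$ under $(P',\pi')$ started from $x_1$, and let
$\sigma_j^\theta=\pi'$. Condition~\ref{condRef} holds with $\zeta=0$, and
$\sum_jR_j(\theta)$ is the expected total cost of $\pi'$ under $P'$.

\emph{Confidence sets.} Let $N_h(x,u)$ be the number of transitions from $(x,u)$ in the
history $h$, and let $\hat P_h$ be the empirical kernel. Put
$\lambda^2=2\log(2^SSAT^2)$. Let $\Theta(h)$ consist of the $\theta$ for which
\[
\|P_\theta(\cdot|x,u)-\hat P_h(\cdot|x,u)\|_1\le\frac{\lambda}{\sqrt{N_h(x,u)}}
\quad\text{whenever }N_h(x,u)\ge1 .
\]
Let $\delta_h=\min\{1,\lambda/\sqrt{N_h}\}$, with $\delta_h=1$ where $N_h=0$. Part (i) of
Condition~\ref{condConf} follows from the triangle inequality.

The successive transitions from each pair $(x,u)$ can be read from an i.i.d.\ list drawn
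in advance. Part (ii) therefore follows from Lemma~\ref{lemL1} and a union bound over the
$SA$ pairs and the $T$ possible counts.

At the $k$th visit to $(x,u)$, the count at the start of the current block is at least
$k-\tau$. If $(x,u)$ is visited $v$ times in all, its visits thus contribute at most
$\tau+2\lambda\sqrt v$ to the sum in part (iii). By the Cauchy--Schwarz inequality, part
(iii) holds with
\[
\Delta=SA\tau+2\lambda\sqrt{SAT}.
\]

\emph{Conclusion.} Let $\tau$ be the least multiple of $H$ with $\tau\ge\sqrt{T/(SA)}$.
Then $n\le\sqrt{SAT}+1$ and $SA\tau\le\sqrt{SAT}+SAH$. Moreover $SAH\le S\sqrt{AT}$,
because $T\ge\Gamma^2S^2A$. With $\epsilon=\zeta=0$, the right side of \eqref{red} is
$O(\Gamma S\sqrt{AT\log(SAT)})$.

Let $P$ be the true kernel and $\pi$ any stationary policy, and let $\theta=(P',\pi')$
approximate them. By Lemma~\ref{lemKer}, the learner's trajectory laws under $P$ and $P'$
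are within total variation distance $2/T$. Its expected total costs therefore differ by
at most $2$. The state--action chains of $(P,\pi)$ and $(P',\pi')$ have initial laws and
transition probabilities within $2T^{-2}$ of each other, so their expected total costs
also differ by $O(1)$. The theorem now follows from \eqref{red}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmLin}}

\begin{proof}
Put $\varepsilon=T^{-2}$. Choose $\varepsilon$-nets $\cX_0\subset\mathbb B$ and
$\cU_0\subset\cU$. Also choose an $\varepsilon$-net $\Theta$ of the pairs allowed by
Assumption~\ref{assLin}(i), consisting of allowed pairs, in the norm
$\max\{\|F\|,\|G\|\}$. By the usual volume bound, we can arrange
\[
|\cX_0||\cU_0|\le M\coloneqq(3/\varepsilon)^{d+m},\qquad
|\Theta|\le N\coloneqq(3/\varepsilon)^{d(d+m)}.
\]
Let $q$ be a measurable nearest point map onto $\cX_0$. Write $\theta=[F_\theta\ G_\theta]$
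and $z=(x,u)$, and define kernels on the finite sets $\cX_0,\cU_0$ by
\[
P_\theta(\cdot|z)\coloneqq\cL\big(q(\theta z+W)\big).
\]
We use the Euclidean metric on $\cX_0$, which has diameter at most one.

To simulate a process started at $\tilde x$, draw the action from $\sigma(\cdot|\tilde x)$.
If both processes are driven by the same action and the same noise, their next states
differ by at most $\gamma\|x-\tilde x\|+2\varepsilon$. Hence each $P_\theta$ is
$(1,1-\gamma,2\varepsilon)$-simulable. We take $H=1$, $\Gamma=1/(1-\gamma)$ and
$\tau=\lceil\sqrt T\rceil$.

\emph{References.} For a law $\nu$ on $\cX_0\times\cU_0$, let $\nu^X$ be its state marginal
and $\nu P_\theta$ the law of the next state. The set
\[
\mathcal I_\theta\coloneqq\{\nu:\rho(\nu^X,\nu P_\theta)\le5\varepsilon\}
\]
is convex and compact. It is nonempty because a finite chain has an invariant law. Let
$\nu_t^\theta\in\mathcal I_\theta$ be the sequence of Lemma~\ref{lemFTRL}, with
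$\eta'=\sqrt{(\log M)/T}$. Take $\xi_t^\theta$ to be its state marginal and
$\sigma_t^\theta$ its conditional law of the action. Condition~\ref{condRef} holds with
$\zeta=5\varepsilon+\eta'$, and
\begin{equation}\label{refcost}
\sum_{t=1}^TR_t(\theta)\le\min_{\nu\in\mathcal I_\theta}\sum_{t=1}^T\langle c_t,\nu\rangle
+2\sqrt{T\log M}.
\end{equation}

\emph{Confidence sets.} Write $Z_s=(X_s,U_s)$. Sums over $s$ run over the transitions in
the history $h$. Let $\hat\theta$ minimize $Q(\theta')=\sum_s\|X_{s+1}-\theta'Z_s\|^2$ over
$\Theta$. Put $\lambda^2=16(\log(NT)+1)$ and
\[
\Theta(h)\coloneqq\Big\{\theta:\sum_s\|(\theta-\hat\theta)Z_s\|^2\le\lambda^2\Big\}.
\]

Under $P_\theta$ we have $X_{s+1}=\theta Z_s+W_s+y_s$, with a rounding error
$\|y_s\|\le\varepsilon$. Fix $\theta'$ and put $a_s=(\theta'-\theta)Z_s$. By Hoeffding's
lemma, $\exp\sum_s(\frac12a_s^{\top}W_s-\frac18\|a_s\|^2)$ has expectation at most one.
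By Markov's inequality and a union bound, with probability at least $1-1/T$, all
$\theta'\in\Theta$ satisfy
\[
2\sum_sa_s^{\top}W_s\le\tfrac12\sum_s\|a_s\|^2+4\log(NT).
\]
Since $2a_s^{\top}y_s\le\frac14\|a_s\|^2+4\varepsilon^2$, on this event
\[
Q(\theta')-Q(\theta)=\sum_s\big(\|a_s\|^2-2a_s^{\top}(W_s+y_s)\big)
\ge\tfrac14\Big(\sum_s\|a_s\|^2-\lambda^2\Big).
\]
Taking $\theta'=\hat\theta$ shows that $\theta\in\Theta(h)$. This proves
Condition~\ref{condConf}(ii).

Let $V_h=I+\sum_sZ_sZ_s^{\top}$ and $\kappa^2=4\lambda^2+8d$. For
$\theta,\theta'\in\Theta(h)$, the squared Frobenius norm of $(\theta-\theta')V_h^{1/2}$ is
at most $\kappa^2$. By Assumption~\ref{assLin}(iii), Condition~\ref{condConf}(i) holds with
\[
\delta_h(z)=\min\big\{1,L\kappa\,(z^{\top}V_h^{-1}z)^{1/2}\big\}.
\]

For part (iii), let $V_t=I+\sum_{s<t}Z_sZ_s^{\top}$. Since $\|Z_s\|^2\le2$, we have
\[
\log\det V_{T+1}\le\Lambda\coloneqq(d+m)\log(1+2T).
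\]
The determinant more than doubles in at most $2\Lambda$ blocks, and these contribute at
most $2\tau\Lambda$. In every other block $V_h\preceq V_t\preceq2V_h$. Also,$v\le2\log(1+v)$ on $[0,2]$ and $\det V_{t+1}=(1+Z_t^{\top}V_t^{-1}Z_t)\det V_t$, so
$\sum_tZ_t^{\top}V_t^{-1}Z_t\le2\Lambda$. By the Cauchy--Schwarz inequality, part (iii)
holds with
\[
\Delta=2\tau\Lambda+2L\kappa\sqrt{T\Lambda}
=O\big((1+L)(d+m)^{3/2}\sqrt T\log T\big).
\]
The right side of \eqref{red} is consequently of the order claimed in the theorem.

\emph{Return to the original system.} Run the learner of Theorem~\ref{thmRed} on the
observations $q(X_t)$, with the costs restricted to $\cX_0\times\cU_0$. Let
$\theta\in\Theta$ be within $\varepsilon$ of the true pair $(F,G)$. Then
\[
\|FX_t+GU_t-F_\theta q(X_t)-G_\theta U_t\|\le3\varepsilon .
\]
Given the past, the law of $q(X_{t+1})$ is therefore within total variation distance
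$3L\varepsilon$ of $P_\theta(\cdot|q(X_t),U_t)$. By Lemma~\ref{lemKer} and the Lipschitz
property of the costs, the learner's expected total cost exceeds its value under
$P_\theta$ by at most $6L\varepsilon T^2+\varepsilon T\le6L+1$.

Finally, let $\nu\in\mathcal I$ and $(X,U)\sim\nu$. Let $U'$ be a nearest point to $U$ in
$\cU_0$, and let $\nu_0=\cL(q(X),U')$. By invariance, $q(FX+GU+W)$ has law $\nu_0^X$. The
variable $q(F_\theta q(X)+G_\theta U'+W)$ has law $\nu_0P_\theta$. The arguments of $q$ in
these two expressions differ by at most $3\varepsilon$, so the variables differ by at most
$5\varepsilon$. Thus $\nu_0\in\mathcal I_\theta$. Also
$\langle c_t,\nu_0\rangle\le\langle c_t,\nu\rangle+2\varepsilon$ for every $t$. Combining
this with \eqref{red} and \eqref{refcost} completes the proof.
\end{proof}

\section{Conclusion}

For simulable Markov decision processes, an unknown kernel and arbitrarily changing costs
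together still allow regret $\tilde O(\sqrt T)$ on a single trajectory. For stable linear
systems the same rate holds against nonlinear policies and for nonconvex costs. The
dependence on $T$ in Theorem~\ref{thmMain} is optimal up to the logarithm.

Our bounds are in expectation, and the learner computes trajectory laws under
exponentially many models. We have not shown that the rate can be attained in polynomial
time, nor that the dependence on $S$ and $\Gamma$ is optimal. Removing the known noise law
from Theorem~\ref{thmLin} also remains open.

\section{Appendix A}

This appendix collects the standard results used above.

\begin{lemma}\label{lemEW}
Let $g_1,\dots,g_J$ be functions on a finite set $\Theta$, with values in an interval of
length $\ell$. Let $w_1$ be uniform and $w_{j+1}\propto w_je^{\eta g_j}$, where $\eta>0$.
Then
\[
\max_\theta\sum_{j=1}^Jg_j(\theta)-\sum_{j=1}^J\langle g_j,w_j\rangle
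\le\frac{\log|\Theta|}{\eta}+\frac{\eta J\ell^2}8,\qquad
\|w_{j+1}-w_j\|_1\le\frac{\eta\ell}2 .
\]
\end{lemma}

\begin{proof}
The first bound is \cite[Theorem~2.2]{CBL}, and holds for every sequence $g_j$. For the
second, let $w^s\propto w_je^{sg_j}$ for $0\le s\le\eta$. The $\ell_1$ norm of $dw^s/ds$ is
the mean absolute deviation of $g_j$ under $w^s$, which is at most $\ell/2$.
\end{proof}

\begin{lemma}\label{lemFTRL}
Let $\mathcal K$ be a nonempty compact convex set of laws on at most $M$ points, and let
$c_1,\dots,c_T$ take values in $[0,1]$. For $\eta'>0$, let $\nu_t$ minimize
$\eta'\sum_{s<t}\langle c_s,\nu\rangle+\sum_z\nu(z)\log\nu(z)$ over $\mathcal K$. Then
$\|\nu_{t+1}-\nu_t\|_1\le\eta'$, and for every $\nu\in\mathcal K$,
\[
\sum_{t=1}^T\langle c_t,\nu_t-\nu\rangle\le\frac{\log M}{\eta'}+\eta'T .
\]
\end{lemma}

\begin{proof}
Negative entropy is $1$-strongly convex in $\ell_1$. Adding the optimality inequalities for
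$\nu_t$ and $\nu_{t+1}$ gives
$\|\nu_t-\nu_{t+1}\|_1^2\le\eta'\langle c_t,\nu_t-\nu_{t+1}\rangle$, which implies the first
claim. The be-the-leader inequality \cite[Lemma~3.1]{CBL}, with the entropy term as an
initial loss, gives $\sum_t\langle c_t,\nu_{t+1}-\nu\rangle\le(\log M)/\eta'$. The second
claim follows.
\end{proof}

\begin{lemma}\cite{Weissman}\label{lemL1}
If $\hat p_k$ is the empirical law of $k$ independent samples from a law $p$ on $S$ points,
then $\Prb(\|\hat p_k-p\|_1\ge a)\le2^Se^{-ka^2/2}$ for all $a>0$.
\end{lemma}

\section{Appendix B}

\begin{proof}[Proof of Lemma~\ref{lemEx}]
If $x=\tilde x$, take $\sigma'=\sigma$. If $x\ne\tilde x$, then \eqref{sim1} is automatic
and only \eqref{sim2} has to be checked.

(i) Draw the action from $\sigma(\cdot|\tilde x)$ and use convexity of total variation. A
uniformly mixing kernel satisfies the hypothesis, as one sees from the policies that
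always play the same action.

(ii) Draw $y$ from $\cL(\tilde X_{H+1})$ and use the policy that aims at $y$. Then
$\cL(X_{H+1})\ge\alpha\cL(\tilde X_{H+1})$ pointwise, which gives \eqref{sim2}.

(iii) By Markov's inequality, $y$ can be reached within $2D$ steps with probability at
least $1/2$. Wait there and apply (ii).

(iv) Let $x^*$ have a waiting action. Some policy started at $x^*$ reaches $y$ within $2D$
steps with probability at least $1/2$. So for some $k\in\{0,\dots,2D\}$ it is at $y$ after
exactly $k$ steps with probability at least $1/(4D+2)$. From $x$, head for $x^*$, which is
reached within $2D$ steps with probability at least $1/2$. Wait there until $4D-k$ steps
have passed, and then run the first policy. Now apply (ii).

(v) By Wielandt's theorem, the $S^2$th power of a primitive $S\times S$ matrix has positive
entries. Apply (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemNeg}]
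The states are $0$ and $1$. Action $a$ always changes the state, and action $a'$ changes it
with probability $1-1/T$. Call the process \emph{shifted} at time $t$ if
$X_t\not\equiv x_1+t-1\pmod 2$. Each step changes this status with probability at most
$1/T$.

Consider two cost sequences that vanish outside the window $T/2<t\le3T/5$. In the window,
the first charges $1$ for being shifted and the second charges $1$ for not being shifted.
The probability $s$ that the learner is shifted at time $T/2+1$ is the same for both.

If $s\ge1/10$, the learner pays at least $(T/10)(9s/10)\ge0.009T$ on the first sequence,
while always playing $a$ costs nothing. If $s<1/10$, the learner is shifted with
probability at most $1/5$ at each time in the window. Always playing $a'$ is shifted there
with probability $\frac12(1-(1-2/T)^{t-1})\ge\frac12(1-e^{-1})>0.31$. The regret on the
second sequence is then at least $0.011T$.
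\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemKer}]
As long as the two histories agree, use the same actions and couple the next states
maximally. After they disagree, continue the processes separately. Write
$\delta_i=\delta(X_i,U_i)$ for the first process. Given agreement up to $(X_i,U_i)$, the
next states disagree with probability at most $\delta_i$.

Let $I$ be the first $i$ with $\delta_1+\dots+\delta_i>1$, and let $I=k+1$ if there is no
such $i\le k$. The event $\{i<I\}$ is determined by the history up to $(X_i,U_i)$. The
probability of a disagreement is therefore at most
\[
\Prb(I\le k)+\E\Big[\sum_{i<I}\delta_i\Big].
\]
Each of the two terms is at most $\E[\min\{1,\sum_{i=1}^k\delta_i\}]$.
\end{proof}

\end{document}
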